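# Failure of KAM theory for the three-dimensional water-wave problem with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the KAM theory of periodically forced waves does not extend to three-dimensional water waves with surface tension on the torus. There are arbitrarily small smooth time-periodic pressures, depending affinely on the gravity $g$, for which no small smooth periodic solution exists outside a set of $g$ of small measure. The obstruction is a Fermi acceleration of short capillary waves, which makes the linearized operator fail to be essentially self-adjoint.

## 1. Introduction

### 1.1. Presentation of the problem

We study time-periodic motions of a layer of perfect fluid driven by a pressure $\mathcal P(t,x)$ on its surface. The flow is incompressible and irrotational. It occupies the region $-\mathsf d<x_3<\eta(t,x)$, where $x\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Let $\psi$ be the trace of the velocity potential on the surface, and $G(\eta)$ the Dirichlet–Neumann operator. The equations are

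$$
\begin{cases}
\partial_t\eta=G(\eta)\psi,\\[2pt]
\partial_t\psi+g\eta+\dfrac12|\nabla\psi|^2-\dfrac{(G(\eta)\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)}-\kappa\,\mathrm{div}\dfrac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}+\mathcal P=c(t).
\end{cases}\tag{1.1}
$$

Here $\kappa>0$ is the surface tension and $c(t)$ is the Bernoulli constant. Both $\eta$ and $\psi$ have zero mean in $x$.

Finding periodic solutions of (1.1) is a small divisor problem for a quasi-linear equation. In one space dimension such problems are well understood. Standing gravity waves were constructed by Plotnikov and Toland [PT] and by Iooss, Plotnikov and Toland [IPT], and standing gravity-capillary waves by Alazard and Baldi [AB]. Quasi-periodic waves were found in [BM, BBHM]. For forced quasi-linear equations on the circle, small solutions exist for most values of a parameter [BBM, FP].

In higher dimension, there are results for semilinear equations [BB], for the Kirchhoff and Euler equations [CM, BaM], and for some quasi-linear Schrödinger equations [YY]. Steady three-dimensional water waves were constructed in [CN, IP]. More recently, Feola, Montalto and Terracina [FMT] obtained quasi-periodic traveling waves without surface tension, using the sublinear dispersion relation and the conservation of momentum. They describe the higher-dimensional quasi-linear theory as widely open. With surface tension the dispersion is superlinear, and the known normal form method gives a quadratic lifespan [FMM].

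We consider the basic question of the forced theory. *If $\mathcal P$ is small, smooth and $T$-periodic, and depends smoothly on the parameter $g$, does (1.1) have a small $T$-periodic solution for most $g$?* We show that the answer is negative.

### 1.2. Presentation of the result

Let $\Pi$ be the operator that removes the mean in $x$. Substituting $\psi=G(\eta)^{-1}\partial_t\eta$ in (1.1) gives one equation,

$$\mathcal F(\eta)+g\eta+\Pi\mathcal P=0,\tag{1.2}$$

where $\mathcal F$ does not depend on $g$. Put $\mathbb T_T=\mathbb R/T\mathbb Z$. We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb T_T\times\mathbb T^2)$, and $\mathcal H$ for the space of functions in $L^2(\mathbb T_T\times\mathbb T^2)$ with zero mean in $x$.

A Nash–Moser scheme must invert $L+g$, where $L=d\mathcal F(\eta_*)$ and $\eta_*$ is small. We construct $\eta_*$ so that, in each period, a family of short waves is trapped near a closed geodesic of the surface, released, and trapped again near a geodesic of another homotopy class. This cycle multiplies their wave number by a fixed factor $\mu>1$. Wave action then escapes to infinite frequency, and excluding a small set of parameters cannot compensate for this loss.

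Our results are the following. The constants $\kappa,\mathsf d,T>0$ are arbitrary and fixed.

**Theorem 1.1.** *Let $\mathcal G\subset(0,\infty)$ be a compact interval. There are $C,r_0>0$ with the following property. For every $0<r\le r_0$ and every neighborhood $\mathcal O$ of $0$ in $C^\infty(\mathbb T_T\times\mathbb T^2)$, there are $\mathcal P_0,\mathcal P_1\in\mathcal O$ such that the set*

$$\{g\in\mathcal G:\ (1.1)\text{ with }\mathcal P=\mathcal P_0+g\mathcal P_1\text{ has a }T\text{-periodic solution with }\|\eta\|_{60}\le r\}$$

*has outer measure at most $Cr^{1/3}$.*

**Theorem 1.2.** *Every neighborhood of $0$ in $C^\infty(\mathbb T_T\times\mathbb T^2)$ contains a surface $\eta_*$ with the following properties.*

**i.** *The symmetric operator $L=d\mathcal F(\eta_*)$, defined on smooth functions in $\mathcal H$, is not essentially self-adjoint.*

**ii.** *There is a real Fourier mode $\varphi$ such that, for almost every $g>0$, there is $r(g)>0$ for which the following holds. For every $\tau\ne0$, the system (1.1) with*

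$$\mathcal P=-\mathcal F(\eta_*)-g\eta_*-\tau\varphi\tag{1.3}$$

*has no $T$-periodic solution with $\|\eta-\eta_*\|_{60}\le r(g)$.*

For $\tau=0$, the surface $\eta_*$ is a solution for every $g$.

**Remark 1.3.** The parameter is as non-degenerate as possible: all eigenvalues of the truncations of $L+g$ move at unit speed with $g$. The small divisors are therefore controlled for almost every $g$; see Lemma 5.2.

**Remark 1.4.** The pressure depends on $g$, although $\partial_g\mathcal P$ is as small as we like. We do not treat pressures independent of $g$, and we do not exclude large or rough solutions. The existence of genuinely three-dimensional standing waves for $\mathcal P=0$, $\kappa>0$ is not decided here.

**Remark 1.5.** Several ideas come from earlier work. Gelfreich and Turaev [GT] obtained classical acceleration by switching between two families of periodic orbits. Capture into resonance is studied in [N, IN]. Acceleration by adiabatic cycles of quantum states was proposed in [T, DJT]. The logarithmic escape function of Lemma 4.5 is a standard tool near hyperbolic trapping [BZ, WZ]. The link between escape to infinite frequency and failure of essential self-adjointness appears in [CL].

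**Organization of the paper.** Section 2 gives a propagation estimate. In Section 3 we reduce the linearized equations to a scalar equation and define $\eta_*$. Section 4 follows short waves through one period. Section 5 proves the two theorems.

### 1.3. Notation

- $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and norm of $L^2(\mathbb T^2)$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $\mathcal H$.
- $\mathrm{Op}$ is the Weyl quantization, and $\{p,F\}=\partial_\xi p\cdot\partial_xF-\partial_xp\cdot\partial_\xi F$.
- $\lambda$ is a large parameter. We put $\delta=10^{-3}$, $J=\lambda^{1/2+\delta}$, $\nu=(\log\lambda)^{-3}$ and $\epsilon=(\log\lambda)^{-10}$.
- $A\lessapprox B$ means $A\le C(\log\lambda)^CB$. *Negligible* means $O(\lambda^{-k})$ for every $k$.

## 2. Pseudo-differential operator estimates

Let $S$ be the class of $\lambda$-dependent symbols on $T^*\mathbb T^2$ such that, for all $\alpha,\alpha'$,

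$$|\partial_x^\alpha\partial_\xi^{\alpha'}F|\lessapprox\lambda^{|\alpha|/4}J^{-|\alpha'|}.\tag{2.1}$$

We use the Weyl calculus [H, Ch. 18], [Z, Ch. 4–5]. For $F\in S$ we have $\|\mathrm{Op}(F)\|\lessapprox1$. In the composition formula, each term gains a factor $\lambda^{1/4}/J\le\lambda^{-1/4}$ over the previous one.

**Definition 2.1.** A family $u=u_\lambda$, bounded in $L^2$, is *localized* in $\Omega=\Omega_\lambda\subset T^*\mathbb T^2$ if $\mathrm{Op}(F)u$ is negligible for every $F\in S$ whose support does not meet $\Omega$.

In that case, for $\chi\in S$, the family $\mathrm{Op}(\chi)u$ is localized in $\Omega\cap\operatorname{supp}\chi$. It differs from $u$ by a negligible term if $\chi=1$ near $\Omega$. Statements proved for all families are uniform in auxiliary parameters, since one can choose the worst parameter for each $\lambda$.

Consider, on a bounded time interval, the equation

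$$i\partial_tu=P(t)u,\qquad P=\mathrm{Op}(p+p'),\tag{2.2}$$

with real symbols $p\in S^{3/2}_{1,0}$ and $p'\in S^{1/2}_{1,0}$. Put $\dot F=\partial_tF+\{p,F\}$. We call a function $\Phi$ *slow* on a set if both $\Phi$ and $\lambda^{\delta/2}\dot\Phi$ satisfy (2.1) there, uniformly in $t$.

**Lemma 2.2.** *Let $\Phi_1,\dots,\Phi_k$ be real functions, and put $\Omega^c_t=\{\max_i\Phi_i(t)\le c\}$. Assume that $|\xi|\asymp\lambda$ on $\Omega_t^1$, and that each $\Phi_i$ is slow on $\Omega^1_t\cap\{\Phi_i\ge0\}$. If a solution of (2.2) is localized in $\Omega^0_{t_0}$ at time $t_0$, then it is localized in $\Omega^1_t$ at time $t$.*

**Proof.** Let $f_j$ increase from $0$ to $1$ on $[2^{-j-1},2^{-j}]$, with $f_j$ and $(f_jf_j')^{1/2}$ smooth. Set

$$F_j=1-\prod_i\big(1-f_j(\Phi_i)\big),\qquad M_j=\sup_t\|\mathrm{Op}(F_j)u\|.$$

Then $F_j\in S$, and $F_{j+1}=1$ on $\operatorname{supp}F_j$. Up to a negligible operator,

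$$\partial_t\mathrm{Op}(F_j)+i[P,\mathrm{Op}(F_j)]=\mathrm{Op}(\dot F_j+r_j),$$

where $r_j\in\lambda^{-\delta}S$ is supported in $\operatorname{supp}F_j$. Indeed, $p'$ contributes $\lambda^{1/2}/J$, and the third-order term for $p$ contributes $\lambda^{3/2}/J^3$.

The energy identity gives $M_j\le\lambda^{-\delta/3}M_{j+1}+O(\lambda^{-\infty})$. Since $M_j\lessapprox1$ for every $j$, all the $M_j$ are negligible. Finally, $F_1=1$ outside $\Omega^1_t$. ∎

## 3. The linearized water wave equations

### 3.1. Reduction to a scalar equation

Let $\eta_*$ be small, smooth and $T$-periodic, with zero mean in $x$. Put $G=G(\eta_*)$ and $\psi_*=G^{-1}\partial_t\eta_*$. Let $(V,V_3)$ be the corresponding velocity at the surface, and put $X=V\cdot\nabla$.

The linearization of (1.1) is computed in [MZ, §5.1] from Lannes' shape derivative formula [L1]. The same computation on the torus gives

$$Lv=\Pi\big[(\partial_t+X)\Psi+Mv\big],\qquad\Psi=G^{-1}(\partial_t-X^*)v,\tag{3.1}$$

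where

$$Mv=(\partial_tV_3+XV_3)v-\kappa\,\mathrm{div}\Big[\frac{\nabla v}{(1+|\nabla\eta_*|^2)^{1/2}}-\frac{(\nabla\eta_*\cdot\nabla v)\nabla\eta_*}{(1+|\nabla\eta_*|^2)^{3/2}}\Big].$$

Thus $L$ is real and symmetric. For smooth $v$ on $[0,T]$ with zero mean in $x$, not necessarily periodic in $t$,

$$\operatorname{Im}\int_0^T(Lv,v)\,dt=\big[\operatorname{Im}(\Psi,v)\big]_0^T.\tag{3.2}$$

The operator $G$ is a classical pseudo-differential operator. Each homogeneous term of its symbol is a smooth function of $\xi\ne0$ and of finitely many $x$-derivatives of $\eta_*$ [AM].

Let $E(t,x,\xi)$ be the length of $\xi$ for the metric $dx^2+d\eta_*^2$ of the surface. The principal symbols of $G$ and $M$ are

$$(1+|\nabla\eta_*|^2)^{1/2}E\qquad\text{and}\qquad\kappa(1+|\nabla\eta_*|^2)^{-1/2}E^2.$$

That both are functions of $E$, up to factors independent of $\xi$, was exploited by Ming and Zhang [MZ]. It implies that short waves follow geodesics. The next reduction is a version, to all orders, of the symmetrization in [ABZ].

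**Proposition 3.1.** *There are smooth $T$-periodic families of pseudo-differential operators $P$ and $Q=\Pi Q$, of orders $3/2$ and $-1/4$, with the following properties.*

**i.** *$P$ is symmetric, and its Weyl symbol is*

$$p+p_{1/2}+S^0_{1,0},\qquad p=\sqrt\kappa\,E^{3/2}+V\cdot\xi\quad(|\xi|\ge1).$$

*Here $p_{1/2}$ is homogeneous of degree $1/2$ and depends smoothly on $\xi$ and on finitely many $x$-derivatives of $\eta_*$.*

**ii.** *If $i\partial_tu-Pu=\mathsf f$ and $v=Qu$, then $Lv=R_1u+Q_1\mathsf f+Q_2\partial_t\mathsf f$. At times where $\mathsf f=0$,*

$$\operatorname{Im}(\Psi,v)=-\|u\|^2+(R_2u,u).$$

*The $Q_i$ and $R_i$ are smooth periodic families of pseudo-differential operators, and the $R_i$ are smoothing.*

**Proof.** We work modulo smoothing operators, so that $\Pi=1$. We first solve

$$\partial_t\mathcal Z+\mathcal ZX^*+X\mathcal Z+\mathcal ZG\mathcal Z+M=0.\tag{3.3}$$

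Take for $\mathcal Z$ the principal symbol $-i\sqrt\kappa\,E^{1/2}(1+|\nabla\eta_*|^2)^{-1/2}$. Since $X+X^*$ has order $0$, the residual in (3.3) has order $1$. Adding to $\mathcal Z$ a term of order $r\le-1/2$ changes the residual by $-2i\sqrt\kappa E^{3/2}$ times that term, modulo order $r+1$. Hence (3.3) can be solved successively by terms of orders $-1/2,-1,-3/2,\dots$

Put $\mathcal S=X^*+G\mathcal Z$ and $\mathcal Y=\frac i2(\mathcal Z-\mathcal Z^*)$. From (3.3) and its adjoint,

$$\partial_t\mathcal Y+\mathcal Y\mathcal S+\mathcal S^*\mathcal Y=0.\tag{3.4}$$

The principal symbol of $\mathcal Y$ is positive, so $\mathcal Y=Q_0^*Q_0$ with $Q_0$ elliptic of order $1/4$. Set

$$Q=\Pi Q_0^{-1},\qquad P=i(\partial_tQ_0+Q_0\mathcal S)Q_0^{-1}.$$

By (3.4), $P$ is symmetric modulo smoothing operators, and we replace it by its symmetric part. Time derivatives and $V$ enter its symbol only through $V\cdot\xi$ and terms of order at most $0$. This proves **i**.

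If $\mathsf f=0$, then, up to smoothing operators applied to $u$, we have $\partial_tv=\mathcal Sv$ and $\Psi=\mathcal Zv$. Hence $Lv=0$ by (3.3), and $\operatorname{Im}(\Psi,v)=-(\mathcal Yv,v)=-\|u\|^2$, with errors of the stated form. Keeping the source term gives **ii**. ∎

The propagator $U(t,t')$ of $P$ is unitary. It is bounded on every $H^k(\mathbb T^2)$, as one sees by differentiating the norms $\|(P(t)+C)^ju\|$ in time.

### 3.2. The reference state

For $a>0$, let $2\pi\ell(a)$ be the length of one period of the graph of $a\cos x_1$. Let $\ell\theta$ be its arclength, and write $\cos x_1=\phi(a,\theta)$. A prime on $\phi$ denotes $\partial_\theta$, and a bar denotes the mean in $\theta$.

Fix a smooth, even, $2\pi$-periodic function $W$ with $W'>0$ on $(0,\pi)$ and

$$W=y^2/2\ \text{ near }0,\qquad W=W_*-(y-\pi)^2/2\ \text{ near }\pi.$$

For an integer $m$, we set

$$\eta_*=\big(a(t)-\beta(t)^2W(y)\big)\cos x_1,\qquad y=x_2-m\theta,\qquad b=\beta^2.$$

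Let $\chi_*$ be a smooth nondecreasing step from $0$ to $1$ on $[0,1]$, flat at both ends and equal to $e^{-1/t}$ near $0$. Every change of $a$ or $\beta$ below follows an affinely rescaled copy of $\chi_*$ on a time interval of length $T/8$.

A *pump of index $m$ from $s$ to $s'$* consists of three stages.

1. *Capture.* We keep $\ell^2=ms$, and $\beta$ increases from $0$ to $\beta_0$.
2. *Sweep.* We keep $\beta=\beta_0$, and $\ell^2$ goes from $ms$ to $ms'$.
3. *Release.* We keep $\ell^2=ms'$, and $\beta$ returns to $0$ as in the capture with time reversed.

In a *flat stage*, $\beta=0$ and only $a$ varies.

Fix a large integer $m_0$, and put

$$s_0=(m_0+2)/m_0^2,\qquad s_1=(m_0+1)/m_0^2.$$

One period consists of a pump of index $m_0$ from $s_0$ to $s_1$, a flat stage, a pump of index $m_0+1$ from $s_1$ to $s_0$, and a flat stage back to the initial value of $a$.

Throughout the period, $1<\ell^2\le1+5/m_0$. Thus $\eta_*$ is arbitrarily small in $C^\infty$ if we take first $m_0$ large and then $\beta_0$ small. In Section 4, constants may depend on $m_0$ and $\beta_0$.

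From now on we use the coordinates $x=(\theta,x_2)$, with dual variables $(\xi_1,\xi_2)$, and we transform $u$ unitarily. The operator $P$ keeps its form, with $V$ replaced by its expression in these moving coordinates. We record two facts.

**(a)** In a flat stage, $E^2=\ell^{-2}\xi_1^2+\xi_2^2$ and $V\cdot\xi=V_1(t,\theta)\xi_1$.

**(b)** In a capture or release, $V$ is $\dot b$ times a smooth function of $(b,x)$. The symbol $p_{1/2}$ is smooth in $(b,x,\xi)$, and it is independent of $x_2$ when $b=0$.

During a pump, the variables dual to $(\theta,y)$ are $N=\xi_1+m\xi_2$ and $\xi_2$. Put

$$s=\frac{\ell^2}{m},\qquad n=(\ell^2+m^2)^{1/2},\qquad\sigma=\xi_2-\frac m{n^2}N=\frac{s\xi_2-\xi_1}{s+m}.$$

The metric is $\ell^2d\theta^2+(dy+m\,d\theta)^2+d\eta_*^2-a^2d\phi^2$. Therefore

$$E^2=\frac{N^2}{n^2}+\frac{n^2}{\ell^2}\sigma^2+b\,e_1,\qquad e_1\big|_{b=\sigma=0}=\frac{2a}{n^4}N^2\phi'^2W(y),\tag{3.5}$$

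where $e_1$ is a quadratic form in $\xi$ with coefficients smooth in $(a,b,x)$.

Since $W(0)=W'(0)=0$, we have $e_1=0$ on $\{y=0\}$ and $\partial_ye_1=0$ on $\{y=\sigma=0\}$. In particular, $y=0$ is a closed geodesic of length $2\pi n$ for all $a$ and $b$.

## 4. The acceleration of short waves

A family has *type* $(s,\varrho,D)$ if, for some constant $C$, it is localized in

$$\{|\xi_2-\varrho\lambda|\le C\nu\lambda,\ \ |\xi_1-s\xi_2|\le DJ\}.$$

Here $s,\varrho,D>0$ are constants.

**Lemma 4.1.** *A flat stage takes a solution of type $(s,\varrho,D)$ to one of type $(s,\varrho,D')$, for every $D'>D$.*

**Proof.** By (a), $\dot\xi_2=0$. Put

$$\tilde\xi_1=\xi_1+\frac{V_1\xi_1}{\partial_{\xi_1}(\sqrt\kappa E^{3/2})}.$$

The correction is $O(\lambda^{1/2})$, and the terms of order $1$ in $\dot{\tilde\xi}_1$ cancel. Thus $\dot{\tilde\xi}_1$ is a symbol of order $1/2$. The functions $(\xi_2-\varrho\lambda)/(\nu\lambda)$ and $(\tilde\xi_1-s\xi_2)/J$ are therefore slow where they are bounded. We apply Lemma 2.2 to affine functions of their squares. ∎

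The main work is the following statement.

**Proposition 4.2.** *Let $\beta_0$ be small, and let $N_0$ be a positive constant times $\lambda$. Suppose that a solution is localized in*

$$\{|N-N_0|\le C\nu\lambda,\ |\sigma|\le DJ\}$$

*at the start of a pump. Then, for every $D'>D$ and some $C'$, it is localized in $\{|N-N_0|\le C'\nu\lambda,\ |\sigma|\le D'J\}$ at the end of the pump.*

We choose a large constant $C_1$, depending on $D$ and $N_0/\lambda$. We call the well *shallow* when $\beta\le C_1J/\lambda$, and *deep* otherwise.

Near the start of a capture and the end of a release, $|\dot\beta|/\beta=c\log^2(\beta_0/\beta)$. Hence $|b|+|\dot b|+|\ddot b|\lessapprox J^2/\lambda^2$ in a shallow well. In a deep well, $\dot\beta/\beta$ and its time derivative are $\lessapprox1$.

### 4.1. The shallow well

Here $a$ is constant. For $N_1\asymp\lambda$, consider the boxes

$$\mathcal B_C=\{|N-N_1|+|\sigma|\le C\Lambda\},\qquad\Lambda=\lambda^{1/2+3\delta}.$$

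Put $\upsilon=\sigma/J$ and $Y=\mathrm{Op}(\upsilon)$.

**Lemma 4.3.** *A solution localized in $\mathcal B_C$ at the start of a shallow interval stays localized in some $\mathcal B_{C'}$. There is a family $u'$, localized in the same sets as $u$, such that*

$$i\partial_tu'=\Big[\mathsf t(D_\theta)+\omega J\big(\tfrac12Y^2+B(t)W(y)\big)+R\Big]u'+O(\lambda^{-\infty}).\tag{4.1}$$

*Here $\mathsf t$ is a real polynomial, $\omega\asymp\lambda^\delta$ is a constant, and*

$$B=\frac{a\ell^2\,\overline{\phi'^2}}{n^6}\Big(\frac{\beta N_1}{J}\Big)^2.$$

*The symbol $r$ of $R$ is real, and $|\partial_x^\alpha\partial_\xi^{\alpha'}r|\lessapprox\lambda^{9\delta+2\delta|\alpha|}J^{-|\alpha'|}$.*

**Proof.** By (3.5) and (b), $|\partial_xp|\lessapprox\lambda^{1/2+2\delta}$. So $(N-N_1)/\Lambda$ and $\sigma/\Lambda$ are slow, and the first claim follows from Lemma 2.2. We may then cut off $u$ in frequency to a larger box, with a negligible error in the equation.

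On that box, Taylor's formula gives for the symbol of $P$

$$\mathsf t(N)+c_1\frac{n^2}{\ell^2}\sigma^2+\mathcal U(t,\theta,y)+r_0,\qquad c_1=\tfrac34\sqrt\kappa\,(n/N_1)^{1/2}.$$

The polynomial $\mathsf t$ is the second-order Taylor polynomial of $\sqrt\kappa(N/n)^{3/2}$ at $N_1$, and

$$\mathcal U=2c_1an^{-4}bN_1^2\phi'^2W(y)+p_{1/2}\big|_{b=\sigma=0,\,N=N_1}.$$

The last term depends only on $\theta$, by (b). The remainder $r_0$ is $\lessapprox\lambda^{9\delta}$, its largest part being $\lambda^{-3/2}\Lambda^3$. Its $x$-derivatives obey the same bound, and each $\xi$-derivative gains $\Lambda^{-1}$.

Let $\Theta$ have zero mean in $\theta$ and solve $\mathsf t'(N_1)\partial_\theta\Theta=\mathcal U-\overline{\mathcal U}$. Then $\Theta$, $\partial_t\Theta$ and their $x$-derivatives are $\lessapprox\lambda^{2\delta}$. In particular $e^{\pm i\Theta}\in S$.

Put $u'=e^{i\Theta}u$. Conjugation replaces $D$ by $D-\nabla\Theta$, which cancels $\mathcal U-\overline{\mathcal U}$. The other new terms are $\lessapprox\lambda^{5\delta}$ on the box. We cut off the remainders outside a larger box and absorb a constant in $\mathsf t$. This gives (4.1) with $\omega=2c_1n^2J/\ell^2$. ∎

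Let $H=\frac12\upsilon^2+BW(y)$. For $F(t,y,\upsilon)\in S$, we now write

$$\dot F=\partial_tF+\omega(\upsilon\,\partial_yF-BW'\partial_\upsilon F).$$

For such $F$, the commutator formula in the proof of Lemma 2.2 holds for (4.1), with remainder in $\lambda^{-1/5}S$. So that lemma applies to functions of $(t,y,\upsilon)$.

Define the action and the rescaled energy by

$$\mathcal A(B,H)=\frac1{4\pi}\operatorname{Area}\big\{\tfrac12\upsilon^2+BW\le H\big\},\qquad e=\frac HB-W_*.$$

We regard both as functions of $(t,y,\upsilon)$. At $B=0$ we have $\mathcal A=|\upsilon|$. For $B>0$, the separatrix is $\{e=0\}$ and $\mathcal A=\sqrt B\,\mathcal A_1(e)$. The function $\mathcal A_1$ is continuous and increasing, and $\mathcal A_1'\ge c>0$ near $0$.

**Lemma 4.4.** *Let $D_1,D_2\asymp1$, with $D_2-D_1\ge c\epsilon$. Assume that the shell $\{D_1\le\mathcal A\le D_2\}$ stays in $\{|e|\ge\epsilon\}$ for $t'\le t\le t''$. If $u'(t')$ is localized in $\{\mathcal A\le D_1\}$, then $u'(t'')$ is localized in $\{\mathcal A\le D_2\}$.*

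**Proof.** The function $f=\partial_B\mathcal A+W\partial_H\mathcal A$ has zero time average on each orbit of the frozen pendulum. This follows by differentiating

$$\mathcal A=\frac1{2\pi}\int\sqrt{2(H-BW)_+}\,dy.$$

Let $\mathsf F_s$ be the pendulum flow and $T_0$ the period of the orbit. The function

$$f^\flat=T_0^{-1}\int_0^{T_0}s\,f\circ\mathsf F_s\,ds$$

has derivative $f$ along that flow.

On the shell, $T_0=O(\log(1/\epsilon))$ and the speed is at least $c\sqrt\epsilon$. By Gronwall's lemma and the implicit function theorem, each derivative of $\mathcal A$ and $f^\flat$ in $(B,y,\upsilon)$ is bounded by a power of $1/\epsilon$.

Hence $\tilde{\mathcal A}=\mathcal A-\omega^{-1}\dot Bf^\flat$ satisfies $|\tilde{\mathcal A}-\mathcal A|+|\dot{\tilde{\mathcal A}}|\lessapprox\omega^{-1}$, and so do the derivatives of these two functions in $(y,\upsilon)$. We apply Lemma 2.2 to an affine function of $\tilde{\mathcal A}$ whose levels $0$ and $1$ lie inside the shell. ∎

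During a capture, some classical trajectories linger at the top of the barrier and gain action. The uncertainty principle prevents a wave from doing so. In the next lemma, $I_0$ is a time interval on which $B\asymp1$.

**Lemma 4.5.** *Let $\chi_0(y)$ be a cutoff equal to $1$ near $\pi$ and supported where $W=W_*-(y-\pi)^2/2$. Suppose that $w$ solves (4.1) with a source term $\mathsf f$, and that*

$$\|\mathsf f\|+\|w\|+\|Yw\|\lessapprox M_0\quad\text{on }I_0.$$

*Then*

$$\int_{I_0}\|\chi_0w\|^2dt\le C\log^2\lambda\int_{I_0}\|Yw\|^2dt+\lambda^{-\delta/2}M_0^2.$$

**Proof.** Translate $y$ so that the barrier is at $0$, and regard $w_0=\chi_0w$ as a function on $\mathbb T_\theta\times\mathbb R_y$. Let $\chi_1$ be a cutoff equal to $1$ on $\operatorname{supp}\chi_0$, and put $R'=\chi_1R\chi_1$. Up to a real scalar term in the Hamiltonian,

$$i\partial_tw_0=(H_0+R')w_0+\mathsf f_0,\qquad H_0=\mathsf t(D_\theta)+\tfrac12\omega J(Y^2-By^2).$$

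Commuting $\chi_0$ with $Y^2$ and $R$ gives

$$\|\mathsf f_0\|\le C\omega\|Yw\|+C(\log\lambda)^CM_0.$$

Solve $\dot\rho=\omega(B-\rho^2)$ forward from $\sqrt B$ at the left end of $I_0$, and backward from $-\sqrt B$ at the right end. Call the solutions $\rho_+$ and $\rho_-$. Both $\pm\rho_\pm$ stay between $\min\sqrt B$ and $\max\sqrt B$. The self-adjoint operators $X_\pm=Y-\rho_\pm y$ satisfy

$$\partial_tX_\pm+i[H_0,X_\pm]=-\omega\rho_\pm X_\pm,\qquad[X_+,X_-]=-i(\rho_+-\rho_-)/J.$$

Let $0\le\vartheta\le1$ be an even cutoff, equal to $1$ on $[J^{-3/5},\lambda]$ and supported in $J^{-3/5}/2\le|s|\le2\lambda$, with the natural derivative bounds. Put

$$f(s)=-\int_{|s|}^\infty\vartheta(s')\,\frac{ds'}{s'},\qquad\mathsf A=f(X_-)-f(X_+).$$

Then $\|\mathsf A\|\le C\log\lambda$. The flow of $H_0$ only rescales $X_\pm$, so we have exactly

$$\partial_t\mathsf A+i[H_0,\mathsf A]=\omega|\rho_-|\vartheta(X_-)+\omega\rho_+\vartheta(X_+).$$

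Let $\Pi_\pm$ be the spectral projection on $\{|X_\pm|\le J^{-3/5}\}$. On each Fourier mode in $\theta$, the pair $(X_+,X_-)$ is unitarily equivalent to $(y,cJ^{-1}D_y)$ with $|c|\asymp1$. The Hilbert–Schmidt bound gives $\|\Pi_+\Pi_-\|\le CJ^{-1/10}$. Hence $\Pi_++\Pi_-\le3/2$ for large $\lambda$, and

$$\vartheta(X_+)+\vartheta(X_-)\ge\tfrac12-\lambda^{-2}(X_+^2+X_-^2).$$

The symbol estimates for $R$ give $\|[R',X_\pm]\|\lessapprox\lambda^{11\delta}/J$. Also

$$\|\widehat{f'}\|_{L^1}\le C\|f'\|_{L^2}^{1/2}\|f''\|_{L^2}^{1/2}\le CJ^{3/5}.$$

Fourier inversion therefore gives $\|[R',\mathsf A]\|\le1$.

Integrating $\frac d{dt}(\mathsf Aw_0,w_0)$, we obtain

$$c\,\omega\int_{I_0}\|w_0\|^2dt\le C\omega\log\lambda\int_{I_0}\|Yw\|\,\|w_0\|\,dt+C(\log\lambda)^CM_0^2.$$

The lemma follows from the Cauchy–Schwarz inequality. ∎

**Lemma 4.6.** *During a capture, let $B(t_1)\asymp1$, and define $t_2$ by $\log(B(t_2)/B(t_1))=5\epsilon/\nu$. If $u'(t_1)$ is localized in $\{e\le2\epsilon\}$, then $u'(t_2)$ is localized in $\{e\le-2\epsilon\}$.*

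**Proof.** Put

$$\Phi=\epsilon^{-1}\Big(e-2\epsilon+\nu\log\frac{B}{B(t_1)}\Big),\qquad\text{so that}\quad\dot\Phi=\frac{\dot B}{\epsilon B}\Big(\nu-\frac{\upsilon^2}{2B}\Big).$$

Take $F_j=f_j(\Phi)$ and $M_j$ as in Lemma 2.2, on $[t_1,t_2]$. Put $\mathsf g=(2f_jf_j')^{1/2}(\Phi)$ and $w=\mathrm{Op}(\mathsf g)u'$. We omit negligible terms. The symbolic calculus gives

$$\frac d{dt}\|\mathrm{Op}(F_j)u'\|^2=\frac{\dot B}{\epsilon B}\Big(\nu\|w\|^2-\frac{\|Yw\|^2}{2B}\Big)+O(\lambda^{-1/6}M_{j+1}^2).\tag{4.2}$$

Since $\mathsf g,\dot{\mathsf g},\upsilon\mathsf g\in S$ are supported in $\operatorname{supp}F_j$, Lemma 4.5 applies to $w$ with $M_0=M_{j+1}$.

On $\operatorname{supp}\mathsf g$ we have $|e|\le3\epsilon$. Truncate $e$ to a symbol $\tilde e$ that agrees with it there and has $|\tilde e|\le4\epsilon$. Then $\tilde e+5\epsilon$ is the square of a symbol in $S$, so $(\mathrm{Op}(e)w,w)\ge-6\epsilon\|w\|^2$. Since $W_*-W=\upsilon^2/(2B)-e$, it follows that

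$$((W_*-W)w,w)\le C\|Yw\|^2+6\epsilon\|w\|^2.$$

We also have $1\le\chi_0^2+C(W_*-W)$. Together with Lemma 4.5, this gives, for $t_1\le t\le t_2$,

$$\int_{t_1}^t\|w\|^2\le C\log^2\lambda\int_{t_1}^t\|Yw\|^2+C\lambda^{-\delta/2}M_{j+1}^2.$$

On this interval $\dot B/B$ is positive and comparable to $\log^2\lambda$. Since $\nu\log^2\lambda\to0$, integration of (4.2) yields $M_j^2\le\lambda^{-\delta/3}M_{j+1}^2$. Thus all the $M_j$ are negligible. At time $t_2$, the set $\{\Phi\le1\}$ is $\{e\le-2\epsilon\}$. ∎

**Corollary 4.7.** *Let $C_1$ be large. If a solution is localized in $\mathcal B_C$ and in $\{\mathcal A\le D\}$ at the start of a shallow interval, then it is localized in $\{\mathcal A\le D+o(1)\}$ at its end.*

**Proof.** *Capture.* Let $t_1$ be the time when the level $\mathcal A=D$ is the level $e=\epsilon$. Up to $t_1$, apply Lemma 4.4 to the shell that is $\{\epsilon\le e\le2\epsilon\}$ at time $t_1$. Then apply Lemma 4.6. After $t_2$, apply Lemma 4.4 to the shell that is $\{-2\epsilon\le e\le-\epsilon\}$ at time $t_2$.

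The identity $\mathcal A=\sqrt B\mathcal A_1(e)$ and the monotonicity of $B$ keep these shells away from the separatrix. All their actions are $D+o(1)$, since $\epsilon/\nu\to0$.

*Release.* Let $t_1$ be the time when the level $\mathcal A=D$ is the level $e=-2\epsilon$. Lemma 4.4 localizes $u'(t_1)$ in $\{e\le-\epsilon\}\subset\{e\le\epsilon\}$. Apply it again to the shell that is $\{\epsilon\le e\le2\epsilon\}$ at time $t_1$. This shell moves away from the separatrix as $B$ decreases. ∎

### 4.2. The deep well

Near the geodesic $y=\sigma=0$, we use the coordinates $(E,\theta,z)$, where $z=(y,\zeta)$ and

$$\xi_2=E(m/n+\beta\zeta).$$

Solving (3.5) for $N$ gives $N=E(n-\beta^2h)$. For small $|z|$, the function $h(a,\beta,\theta,z)$ is smooth up to $\beta=0$, and

$$h=O(|z|^2),\qquad h\big|_{\beta=0}=\frac{n^3}{2\ell^2}\zeta^2+\frac a{2n}\phi'^2y^2.\tag{4.3}$$

In this subsection, $O(|z|^j)$ denotes a smooth function vanishing to order $j$ at $z=0$. Hamilton's equations give

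$$\dot F=E^{1/2}\omega_0\,\mathcal DF+\mathcal TF,$$

$$\mathcal D=\partial_\theta+\beta(h_\zeta\partial_y-h_y\partial_\zeta),\qquad\mathcal T=\partial_t+\{V\cdot\xi,\cdot\}.$$

In $\mathcal T$, the time derivative is taken at fixed $(x,\xi)$. Moreover, $\omega_0=\omega_1+\beta O(|z|)$, with $\omega_1=3\sqrt\kappa/(2n)$.

Let $\mathcal D_0$ be $\mathcal D$ with $h$ replaced by its quadratic part in $z$. By (4.3),

$$\mathcal D=\mathcal D_0+\beta^2O(|z|^2)\,\partial_z.$$

The monodromy of $\mathcal D_0$ is $\exp(2\pi\beta\mathsf M)$, with $\mathsf M$ smooth in $(a,\beta)$. At $\beta=0$, $\mathsf M$ is the Hamiltonian matrix of the positive definite form $\overline h$. For small $\beta_0$, Floquet's theorem therefore gives a smooth, $\theta$-periodic, linear symplectic change of $z$ that turns $\mathcal D_0$ into $\partial_\theta$ plus a rotation of speed $\beta\varpi$, where $\varpi\asymp1$.

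Let $K_2(\theta,z)$ be the invariant positive quadratic form, normalized so that $\{K_2\le1\}$ has area $4\pi$. At $\beta=0$ it is proportional to $\overline h$.

We take $\beta_0$ so small that $8\beta\varpi\le1$. Let $f$ be a homogeneous polynomial in $z$ of degree $j\le4$, with smooth $\theta$-periodic coefficients. Then we can solve

$$\mathcal D_0u=\beta\big(f-cK_2^{j/2}\big),\qquad c=0\ \text{ for odd }j,\tag{4.4}$$

with a polynomial $u$ of the same kind and a number $c$, both smooth in the parameters up to $\beta=0$. Indeed, in complex coordinates the divisors are $k+k'\beta\varpi$, with $k,k'\in\mathbb Z$ and $|k'|\le4$. They have modulus at least $1/2$ if $k\ne0$. If $k=0\ne k'$, the factor $\beta$ cancels.

Two applications of (4.4) give a function $K=K_2+\beta(K_3+K_4)$, with $K_j$ of degree $j$, such that

$$\mathcal DK=\beta^2c_4K_2^2+\beta^2O(|z|^5).$$

The return map of $\mathcal D$ preserves area, so $c_4=0$ for $\beta>0$. Otherwise this map or its inverse would send a small sublevel set of $K$ strictly inside itself. We put

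$$I=E\beta K.$$

Sets defined by $I$ are understood to lie in a fixed small neighborhood of $z=0$, on which $K\asymp|z|^2$.

**Lemma 4.8.** *Let $C_1$ be large and $D'>D$. A solution localized in $\{|N-N_0|\le C\nu\lambda,\ I\le DJ\}$ at the start of the deep interval is localized, at its end, in a set of the same form with constants $C',D'$.*

**Proof.** We work in the tube $E\asymp\lambda$, $I\lesssim J$. There $|z|\lesssim r:=(J/\lambda\beta)^{1/2}$, and $\lambda^{-1/4}\le r\le C_1^{-1/2}$. We treat the three stages separately.

**Step 1. Correction of $I$.** We claim that

$$\mathcal TI=E\beta\big(\beta f_1+f_2+\beta O(|z|^3)\big),\tag{4.5}$$

where $f_j$ is homogeneous of degree $j$ in $z$. The coefficients and the remainder are smooth, and their derivatives are $\lessapprox1$.

In the sweep, $\beta$ is a fixed constant, and (4.5) is Taylor's formula. In a capture or release, put $\gamma=\dot\beta/\beta$. By (b),

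$$\mathcal T\beta=\gamma\beta,\qquad\mathcal T\zeta=-\gamma\zeta+O(\gamma\beta),\qquad\mathcal T(\theta,y,\log E)=O(\gamma\beta^2).$$

This proves (4.5) in these stages too.

We look for a corrected action

$$\tilde I=I+E^{1/2}(\beta u_1+u_2).$$

By (4.4), we first solve $\omega_1\mathcal D_0u_1=-\beta f_1$. The term $\beta u_1$ then produces additional terms $E\beta^3O(|z|^2)$ in $\dot{\tilde I}$, and we include their quadratic part in $f_2$. Next we solve $\omega_1\mathcal D_0u_2=-\beta(f_2-c(t)K_2)$. The function $c(t)$ does not depend on $\lambda$.

We obtain $|\tilde I-I|\lessapprox\lambda^{1/2}$ and

$$|\dot{\tilde I}-c(t)\tilde I|\lessapprox\lambda^{1/2}+\lambda\beta^2r^3+\lambda^{3/2}\beta^3r^5\lesssim\lambda^{-\delta}J.\tag{4.6}$$

The last inequality uses $\beta\le1$ and $\beta r^2=J/\lambda$.

**Step 2. The longitudinal action.** Put $\mathcal N=n\kappa^{-1/3}p^{2/3}$. In the tube, $\mathcal N=N+O(\lambda^{2/3})$.

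We have $\dot p=\partial_tp$. Also, by (3.5), $\partial_tE/E=-\dot n/n$ at $z=0$. In a capture or release, $\partial_tE/E$ carries a factor $\dot b$. Therefore

$$|\dot{\mathcal N}|\lessapprox\lambda(\beta r+\lambda^{-1/2})\lesssim\lambda^{4/5}.\tag{4.7}$$

**Step 3. Vanishing of $c$.** Fix a compact time interval $[t',t'']$ on which $\beta>0$, and let $\lambda\to\infty$. The Jacobian of $(E,\zeta)\mapsto(N,\xi_2)$ is $E\beta(n+O(|z|))$. At every time, the set

$$\{k_1\lambda\le\mathcal N\le k_2\lambda,\ \tilde I\le DJ\}$$

therefore has volume $(8\pi^2+o(1))(k_2-k_1)D\lambda J$.

By (4.6) and (4.7), the Hamiltonian flow of $p$ maps this set into one of the same form. The constants $k_i$ change by $o(1)$, and $D$ is multiplied by $\exp(\int_{t'}^{t''}c)+o(1)$. Liouville's theorem gives $\int_{t'}^{t''}c\ge0$. The backward flow gives the opposite inequality. Hence $c\equiv0$.

**Step 4. Conclusion.** The bounds above persist after differentiation in $(\theta,z/r,E/\lambda)$. An $x$-derivative thus costs at most $C/r\le C\lambda^{1/4}$. A $\xi$-derivative costs at most $C/(\lambda\beta r)=Cr/J$.

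It follows that $\tilde I/J$ and $(\mathcal N-N_0)/(\nu\lambda)$ are slow on the relevant part of the tube. Lemma 2.2 completes the proof. ∎

### 4.3. The effect of one period

**Proof of Proposition 4.2.** At the start of each shallow interval, we split $u$ by a partition of unity in $N$ at scale $\Lambda$. There are $O(\lambda)$ pieces. Each is localized in a box $\mathcal B_C$ with $|N_1-N_0|\lesssim\nu\lambda$. We apply Lemma 4.3 and Corollary 4.7 to each piece and add the results.

It remains to compare the two actions when $\beta=C_1J/\lambda$. For large $C_1$, the set $\{\mathcal A\le2D\}$ lies in the region where $|z|$ is small and $W=y^2/2$. There $\sigma=E\beta(\zeta+o(1))$ and $N_1=nE(1+o(1))$. By (4.3),

$$H=\Big(\frac{E\beta}J\Big)^2\frac{\ell^2}{n^3}\,\overline h\big|_{\beta=0}+o(1).$$

Areas in $(y,\upsilon)$ are $E\beta/J+o(1)$ times areas in $(y,\zeta)$. The normalization of $K_2$ then gives $\mathcal A=I/J+o(1)$.

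We can therefore apply in turn Corollary 4.7, Lemma 4.8 and Corollary 4.7 again. Each step increases $D$ by an arbitrarily small amount. At both ends of the pump, $\mathcal A=|\sigma|/J$. ∎

Put

$$\Gamma=\{\xi\in\mathbb Z^2:\ \xi_2>0,\ |\xi_1-s_0\xi_2|\le\xi_2^{1/2+\delta}\},\qquad\mu=\frac{(s_0+m_0)(s_1+m_0+1)}{(s_1+m_0)(s_0+m_0+1)}.$$

The numerator of $\mu$ exceeds its denominator by $s_0-s_1>0$. Hence $\mu>1$.

**Theorem 4.9.** *Let $\xi\in\Gamma$ and $\lambda=\xi_2$. Up to an error $O(\lambda^{-\infty})$ in $L^2$, uniform in $\xi$, the function $U(T,0)e^{i\xi\cdot x}$ has Fourier support in*

$$\{\xi'\in\Gamma:\ |\xi_2'-\mu\lambda|\le\lambda/\log^2\lambda\}.$$

**Proof.** We have $N=(s+m)\xi_2+(\xi_1-s\xi_2)$ and $|\sigma|=|\xi_1-s\xi_2|/(s+m)$. By Proposition 4.2, a pump from $s$ to $s'$ therefore takes type $(s,\varrho,D)$ to type

$$\Big(s',\ \frac{s+m}{s'+m}\,\varrho,\ \frac{s'+m}{s+m}\,D'\Big),\qquad\text{for every }D'>D.$$

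The initial mode has type $(s_0,1,1)$. By Lemma 4.1, after one period the solution has type $(s_0,\mu,D)$ for every $D>1/\mu$. Choose $D<1$, and apply a frequency cutoff equal to $1$ near the resulting set. ∎

## 5. The nonlinear equations

### 5.1. Failure of essential self-adjointness

**Proof of Theorem 1.2 i.** Let $u_0$ be a normalized Fourier mode with frequency in $\Gamma$ and with $\xi_2=\lambda_0$ large. Define

$$\lambda_0^\pm=\lambda_0,\qquad\lambda_{j+1}^\pm=\lambda_j^\pm\big(\mu\pm\log^{-2}\lambda_j^\pm\big),\qquad\Gamma_j=\Gamma\cap\{\lambda_j^-\le\xi_2\le\lambda_j^+\}.$$

The sum $\sum_j\log^{-2}\lambda_j^\pm$ tends to $0$ as $\lambda_0\to\infty$. So $\lambda_j^\pm/(\mu^j\lambda_0)\to1$ uniformly in $j$, and the sets $\Gamma_j$ are disjoint for large $\lambda_0$.

Write $U=U(T,0)$, and let $u_{j+1}$ be the projection of $Uu_j$ on the frequencies in $\Gamma_{j+1}$. Since $\#\Gamma_j\lesssim(\mu^j\lambda_0)^2$, Theorem 4.9 gives

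$$\|Uu_j-u_{j+1}\|=O\big((\mu^j\lambda_0)^{-\infty}\big).$$

The same bound holds in every Sobolev norm, by interpolation and the boundedness of $U$. For large $\lambda_0$, we conclude that $\|u_j\|$ tends to a limit $c_*>0$, and that

$$\mathsf e=\sum_{j\ge0}(Uu_j-u_{j+1})-u_0$$

is smooth.

Let $\chi(t)$ vanish near $0$ and equal $1$ near $T$. On $[0,T]$, put

$$u^{(k)}(t)=U(t,0)\sum_{j\le k}u_j-\chi(t)U(t,T)\mathsf e.$$

The source $(i\partial_t-P)u^{(k)}$ is smooth, independent of $k$, and supported in $(0,T)$. Moreover,

$$u^{(k)}(0)=\sum_{j\le k}u_j,\qquad u^{(k)}(T)=\sum_{j\le k+1}u_j+O_{L^2}(\mu^{-k}).\tag{5.1}$$

Hence $u^{(k)}$ converges in $C([0,T];H^{-1/4})$ to a limit $u$ with $u(T)=u(0)$. Extend $u$ periodically, and put $w=Qu$ and $w^{(k)}=Qu^{(k)}$.

By Proposition 3.1, both $w$ and the distribution $Lw$ belong to $\mathcal H$. Thus $w$ lies in the domain of $L^*$. Also $w^{(k)}\to w$ and $Lw^{(k)}\to Lw$ in $L^2((0,T)\times\mathbb T^2)$.

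We apply (3.2) to $w^{(k)}$ and let $k\to\infty$. The two boundary terms containing $R_2$ have the same limit. By (5.1) and the orthogonality of the $u_j$,

$$\operatorname{Im}\langle L^*w,w\rangle=-\lim_{k\to\infty}\big(\|u^{(k)}(T)\|^2-\|u^{(k)}(0)\|^2\big)=-c_*^2\ne0.$$

So $L^*$ is not symmetric, and $L$ is not essentially self-adjoint. ∎

### 5.2. Two incompatible estimates

The map $\eta\mapsto G(\eta)$ is analytic from a neighborhood of $0$ in $H^4(\mathbb T^2)$ to the bounded operators from $H^3$ to $H^2$; see [CSS] and [L2, App. A]. The space-time space $H^7$ embeds in $C^2_tH^4_x$. So $\mathcal F$ is smooth from a neighborhood of $0$ in $H^7$ to $L^2$.

Write $\eta=\eta_*+v$. With the pressure (1.3), equation (1.2) becomes

$$(L+g)v=\tau\varphi-\mathcal Q(v),\qquad\mathcal Q(v)=\mathcal F(\eta_*+v)-\mathcal F(\eta_*)-Lv.\tag{5.2}$$

There is $r_1\in(0,1)$ such that, whenever $\|\eta_*\|_{60},\|v\|_{60}\le r_1$,

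$$\|Lv\|_0\le C\|v\|_7,\qquad\|\mathcal Q(v)\|_0\le C\|v\|_7^2\le C\|v\|_0^{3/2}.\tag{5.3}$$

The constant is independent of $\eta_*$. We assume these smallness conditions from now on.

**Lemma 5.1.** *There are a real Fourier mode $\varphi\in\mathcal H$ with $\|\varphi\|_0=1$, and a measurable function $C(g)\ge1$, finite almost everywhere, such that every solution of (5.2) with $\|v\|_0\le1/C(g)$ satisfies*

$$|\tau|\le C(g)\|v\|_0^{5/4}.$$

**Proof.** The operator $L$ is real, so its deficiency indices are equal. They are nonzero by Theorem 1.2 i. Choose a self-adjoint extension $\tilde L$, a nonzero $f\in\ker(L^*-i)$, and a normalized real Fourier mode $\varphi$ with $\langle f,\varphi\rangle\ne0$.

For $\operatorname{Im}z>0$, put

$$f_z=f+(z-i)(\tilde L-z)^{-1}f\in\ker(L^*-z).$$

By the spectral theorem, $\langle f_z,\varphi\rangle$ is a constant plus $(z-i)$ times the Borel transform of a finite complex measure. It is thus of bounded type in the upper half-plane, and it does not vanish at $z=i$. By the theorems of Fatou and Nevanlinna, it has finite nonzero boundary values almost everywhere.

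Likewise,

$$\operatorname{Im}z\,\|(\tilde L-z)^{-1}f\|_0^2=\operatorname{Im}\langle(\tilde L-z)^{-1}f,f\rangle$$

has finite boundary values almost everywhere. Hence, for almost every $g$ and for $z=-g+i\varepsilon$ with $\varepsilon$ small,

$$|\langle f_z,\varphi\rangle|\ge c(g)>0,\qquad\|f_z\|_0\le c(g)^{-1}\varepsilon^{-1/2}.$$

Pair (5.2) with $f_z$. Since $\langle f_z,(L+g)v\rangle=i\varepsilon\langle f_z,v\rangle$, the estimate (5.3) gives

$$c(g)^2|\tau|\le\varepsilon^{1/2}\|v\|_0+C\varepsilon^{-1/2}\|v\|_0^{3/2}.$$

Take $\varepsilon=\|v\|_0^{1/2}$. If $v=0$, then $\tau=0$ directly. ∎

**Lemma 5.2.** *Let $\mathcal G$ be a compact interval. There are $c,C>0$, independent of $\eta_*$, with the following property. For each $0<\gamma<1$, there is a set $\mathcal E_\gamma$ of measure at most $C\gamma$ such that, for $g\in\mathcal G\setminus\mathcal E_\gamma$, every solution of (5.2) with $\|v\|_0\le c\gamma^3$ satisfies*

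$$\|v\|_0\le C\gamma^{-1}|\tau|^{9/10}.$$

**Proof.** Let $\Pi_k$ be the projection on space-time frequencies of size at most $k$. On its range, $\Pi_kL\Pi_k$ is a symmetric matrix of size $O(k^3)$. Let $\mathcal E_\gamma$ be the set of $g$ such that, for some $k\ge1$, the number $-g$ is within $\gamma k^{-5}$ of an eigenvalue of this matrix. Its measure is at most $C\gamma$.

For $g\in\mathcal G\setminus\mathcal E_\gamma$, the first bound in (5.3) gives

$$\|v\|_0\le C\gamma^{-1}k^5\big(\|(L+g)v\|_0+k^{-53}\big)\qquad(k\ge1).$$

Since $\|(L+g)v\|_0\le C$, optimizing in $k$ yields

$$\|v\|_0\le C\gamma^{-1}\|(L+g)v\|_0^{9/10}\le C\gamma^{-1}\big(|\tau|^{9/10}+\|v\|_0^{27/20}\big).$$

If $\|v\|_0\le c\gamma^3$ with $c$ small, the last term is absorbed by the left side. ∎

### 5.3. Non-existence of periodic solutions

**Proof of Theorem 1.2 ii.** For almost every $g>0$, the constant $C(g)$ is finite and $g\notin\mathcal E_\gamma$ for some $\gamma$. By Lemmas 5.1 and 5.2, every sufficiently small solution of (5.2) then satisfies

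$$\|v\|_0\le C'(g)\|v\|_0^{9/8},$$

with $C'(g)$ independent of $\tau$. For small $r(g)$, this forces $v=0$, and hence $\tau=0$. ∎

**Proof of Theorem 1.1.** For small $r$, define $\gamma<1$ by $c\gamma^3=2r$. Choose $\eta_*$ as in Section 3.2, with $\|\eta_*\|_{60}\le r$, and so small that $-\eta_*$ and $-\mathcal F(\eta_*)$ lie in the interior of $\mathcal O$. Choose $C_0$ such that $C(g)\le C_0$ on $\mathcal G$ outside a set $\mathcal E'$ of measure at most $\gamma$. Put

$$\mathcal P_0=-\mathcal F(\eta_*)-\tau\varphi,\qquad\mathcal P_1=-\eta_*,$$

where $\tau>0$ is small enough that $\mathcal P_0\in\mathcal O$.

Let $g\in\mathcal G\setminus(\mathcal E_\gamma\cup\mathcal E')$, and suppose that there is a periodic solution with $\|\eta\|_{60}\le r$. Then $\|v\|_{60}\le2r$, and Lemma 5.2 gives $\|v\|_0\le C\gamma^{-1}\tau^{9/10}$. For small $\tau$, Lemma 5.1 applies and yields

$$\tau\le C_0(C\gamma^{-1})^{5/4}\tau^{9/8}.$$

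This is false once $\tau$ is below a threshold independent of $g$. Solutions can therefore exist only for $g\in\mathcal E_\gamma\cup\mathcal E'$, a set of measure at most $Cr^{1/3}$. ∎
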